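\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Stab}{Stab}

\title{The 1-Skeleton of Bow Varieties of Finite and Affine Type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all torus-invariant curves in Cherkis bow varieties of finite and affine type~A. Foster and Shou classified the curves that contain a fixed point, in finite type. We remove both restrictions by determining the fixed locus of every subtorus of codimension one. As an application, we describe in terms of invariant curves the fixed point restrictions of equivariant cohomology and of the algebra generated by the stable envelopes. The latter solves a problem posed by Foster and Shou.
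\end{abstract}

\maketitle

\section{Introduction}

Let a torus $\TT$ act on a smooth complex variety $Y$ with finitely many fixed points. The closures of the one-dimensional orbits are called invariant curves, and together with the fixed points they form the 1-skeleton of $Y$. If $Y$ is equivariantly formal, the 1-skeleton determines $H^*_\TT(Y)$ \cite{CS,GKM}. For Cherkis bow varieties, invariant curves also control the attracting order on the fixed points \cite{BFR} and are used in the study of stable envelopes \cite{RS}.

Foster and Shou \cite[Theorem~6.5]{FS} classified the invariant curves through a fixed point of a bow variety of finite type A. They construct three types of curves and show, by counting tangent weights, that these span all pencils at the point. This method does not detect orbits whose closure contains no fixed point. It also needs invariant curves to be smooth and determined by their tangent lines, which fails in affine type. There the fixed points and tangent weights are known \cite{N2,GR}, but we know of no classification of the curves.

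This paper classifies all invariant curves in finite and affine type A. We do not assume that the curve, or even the variety, contains a fixed point. The method is to compute the fixed locus $Y^\chi$ of the kernel of each primitive character $\chi$. Two families of characters contribute, which we call real and imaginary. Only real ones contribute in finite type. For real $\chi$, each component of $Y^\chi$ is a single closed orbit or a product $(\PP^1)^k\times\CC^{\epsilon}$ with $\epsilon\le2$, and the components are read off from walks on $\ZZ$. For imaginary $\chi$, the components are products of multigraded Hilbert schemes, and the curves are parametrized by explicit matrices. The second fixed point of a compact imaginary curve is an initial ideal. We do not give a purely combinatorial rule for which pairs of fixed points arise in this way; for Hilbert schemes that is the $T$-graph problem studied in \cite{HM}.

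Bow varieties need not be equivariantly formal \cite{J}. We show that the 1-skeleton nevertheless determines the image of $H^*_\TT(Y)\to H^*_\TT(Y^\TT)$. It also determines the subalgebra generated by the stable envelopes, considered in \cite[Appendix]{BR}. Whether this is possible is the open problem in \cite[Section~1]{FS}.

Several ingredients come from earlier work. Nakajima \cite{N2} passed to the universal cover of the diagram to find the fixed points. Our lattice model is an elementary rank two form of the relation between bow varieties and generalized affine Grassmannian slices \cite{NT,BFN,J}. Danilenko \cite{D} computes tangent weights of resolved slices by counting the crossings of a path with affine root hyperplanes, and our walks are analogous to projections of his paths. The imaginary case rests on \cite{CV,E,MS}. Permuting D5 branes to reach a quiver variety is an idea used in \cite{GR}.

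Section~\ref{sec:back} fixes conventions. Section~\ref{sec:lattice} treats finite type diagrams with two D5 branes, and Section~\ref{sec:unroll} reduces real characters to that case. Section~\ref{sec:loci} determines all the loci $Y^\chi$. The main result, Theorem~\ref{thm:main}, is in Section~\ref{sec:class}. Section~\ref{sec:coh} contains the application to cohomology, and Section~\ref{sec:ex} gives examples.

\section{Background}\label{sec:back}

\subsection{Brane diagrams and bow varieties}

A brane diagram $\cD$ is an oriented circle with $n\ge1$ NS5 branes and $m\ge1$ D5 branes. They cut it into segments $X$ with multiplicities $d_X\ge0$. The superscripts $-$ and $+$ denote the segments to the left and right of a brane. A diagram of finite type, drawn on a line, is the special case in which some $d_X$ is $0$. In that case $n\ge1$ is no restriction, since an NS5 brane may be inserted in a segment of multiplicity $0$.

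Put $W_X=\CC^{d_X}$ and $W=\bigoplus W_X$. We consider maps $B_X\in\operatorname{End}(W_X)$ and, for every NS5 brane $V$ and D5 brane $U$, maps
\begin{gather*}
C_V\colon W_{V^+}\to W_{V^-},\qquad D_V\colon W_{V^-}\to W_{V^+},\\
A_U\colon W_{U^+}\to W_{U^-},\qquad a_U\colon\CC_U\to W_{U^-},\qquad b_U\colon W_{U^+}\to\CC_U,
\end{gather*}
where $\CC_U=\CC$. They are subject to
\begin{equation}\label{eq:moment}
B_{U^-}A_U-A_UB_{U^+}+a_Ub_U=0,\qquad B_{V^-}=-C_VD_V,\qquad B_{V^+}=-D_VC_V.
\end{equation}
Such data are \emph{stable} if the following conditions hold.
\begin{itemize}
\item[(S1)] For each $U$, no nonzero $B$-invariant subspace lies in $\ker A_U\cap\ker b_U$.
\item[(S2)] For each $U$, no proper $B$-invariant subspace of $W_{U^-}$ contains $\im A_U+\im a_U$.
\item[(S3)] Suppose that $K=\bigoplus K_X\subset W$ is invariant under $A,B,C,D$, contains every $\im a_U$, and that every $A_U$ induces an isomorphism $W_{U^+}/K_{U^+}\to W_{U^-}/K_{U^-}$. Then $K=W$.
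\end{itemize}
The bow variety $Y=\cC(\cD)$ is the quotient of the stable data by $\prod\mathrm{GL}(W_X)$. By \cite[Section~2]{NT}, the quotient map is a principal bundle, and $Y$ is smooth, symplectic and projective over an affine variety. The spaces $W_X$ descend to tautological bundles $\xi_X$. If $d_{U^-}=d_{U^+}$ for all $U$, then the $A_U$ are invertible and $Y$ is a Nakajima variety of the cyclic quiver with $n$ vertices \cite[Theorem~2.15]{NT}.

As in \cite{GR}, a torus acts on $Y$. Each line $\CC_U$ is scaled by its own parameter $u$. The maps $C$ are scaled by $t_1$, the maps $D$ by $t_2$, and the maps $B,b$ by $\hbar=t_1t_2$. For diagrams on a line we set $t_2=1$. This does not change the orbits and gives the action of \cite{FS,RS}.

\subsection{Hanany--Witten transition and separated diagrams}

Suppose that a D5 brane with parameter $u$ is followed by an NS5 brane, and that the three adjacent multiplicities are $d_1,d_2,d_3$. Exchange the two branes and replace $d_2$ by $\tilde d_2=d_1+d_3+1-d_2$. The two bow varieties are isomorphic, with the convention that a negative multiplicity gives the empty variety. The isomorphism is equivariant when the new parameter is $\tilde u=ut_1$. It preserves the other tautological bundles, and in equivariant K-theory
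\begin{equation}\label{eq:HW}
\tilde\xi_2-\xi_3=t_2^{-1}(\xi_1-\xi_2)+\tilde u.
\end{equation}
See \cite{NT}, \cite[Section~3.3]{RS} and, for these conventions, \cite[Section~2.3]{LR}.

We may therefore assume that $\cD$ is \emph{separated}, which means that its branes are $V_1,\dots,V_n,U_1,\dots,U_m$ in this order. Let $X_i$ be the segment $V_i^+$. Rescaling $W_{X_i}$ by $t_2^{n-i}$ for $1\le i\le n$ shows that $(t_1,t_2)$ acts through $\hbar$ and $q=t_2^n$. Here $\hbar$ scales $B,b,C$, while $q$ multiplies $D_{V_1}$ by $q$ and $C_{V_1}$ by $q^{-1}$. We let $\TT$ be the torus with coordinates $u_1,\dots,u_m,\hbar,q$. In finite type we take $d_{V_1^-}=0$, and then $q$ acts trivially. For a primitive character $\chi$, we write $Y^\chi$ for the fixed locus of $\ker\chi$ and $\CC_\chi$ for the line of weight $\chi$.

\subsection{Tables}

Label the branes of the universal cover of $\cD$ by $V_i$ and $U_j$, with $i,j\in\ZZ$. Put $c_j=d_{U_j^-}-d_{U_j^+}$ for $1\le j\le m$, and extend the charges $c_j$ and the parameters $u_j$ to all $j$ by
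\[
c_{j+m}=c_j-n,\qquad u_{j+m}=u_j\,q\,\hbar^{-n}.
\]
For a segment $X$ of the cover lying between $V_i$ and $V_{i+1}$, set $\gamma_{Xj}=c_j+i-n$ if $U_j$ is to the left of $X$, and $\gamma_{Xj}=0$ otherwise.

\begin{Definition}
A \emph{table} is a matrix $M\in\{0,1\}^{\ZZ\times\ZZ}$ with $M_{i+n,j+m}=M_{ij}$, each column of which is $0$ for $i\ll0$ and $1$ for $i\gg0$. Put $s_{ij}=\sum_{i'\le i}M_{i'j}$. The charge of column $j$ is $c_j(M)=s_{ij}-i+n$ for $i\gg0$. We call $M$ a \emph{table of $\cD$} if $c_j(M)=c_j$ for all $j$ and
\begin{equation}\label{eq:dim}
\sum_{k\in\ZZ}(s_{ik}-\gamma_{Xk})=d_X
\end{equation}
for all $i$ and all segments $X$ between $V_i$ and $V_{i+1}$.
\end{Definition}

These are the Maya diagrams of \cite{N2,GR}. In finite type, columns $1,\dots,m$ form an $n\times m$ binary contingency table (BCT) as in \cite{RS,FS}, continued by zeros above and ones below.

\begin{Definition}
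The \emph{real} characters are
\[
\chi_{jj'r}=\frac{u_j}{u_{j'}}\hbar^r,\qquad j<j',\quad j\not\equiv j'\pmod m,\quad r\in\ZZ.
\]
The \emph{imaginary} characters are the primitive monomials in $\hbar$ and $q$.
\end{Definition}

A real character is primitive. Its kernel determines $(j,j',r)$ up to adding the same multiple of $m$ to $j$ and $j'$.

\section{A lattice model for two D5 branes}\label{sec:lattice}

In this section $\cE$ is a separated diagram on a line, with NS5 branes $V_1,\dots,V_N$ and two D5 branes $U,U'$. These have charges $\kappa,\kappa'$ and parameters $u,u'$. Write $W_i=W_{X_i}$ and $W'=W_{U^+}$, so that $\dim W_N=\kappa+\kappa'$ and $\dim W'=\kappa'$. Let $L_0=\CC[z]e\oplus\CC[z]e'$, and give $z^ke$ and $z^ke'$ the weights $u\hbar^{-k}$ and $u'\hbar^{-k}$.

\begin{Lemma}\label{lem:lattice}
The points of $\cC(\cE)$ correspond bijectively to the tuples $(L_1,\dots,L_N,v)$ in which
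\begin{enumerate}
\item $L_i\subset L_0$ is a submodule of codimension $d_{X_i}$, and $zL_{i-1}\subset L_i\subset L_{i-1}$;
\item $v=Pe+Qe'\in L_N$, where $Q$ is monic of degree $\kappa'$ and $\deg P<\kappa'$;
\item $L_N/\CC[z]v$ is torsion-free.
\end{enumerate}
The bijection is equivariant, with $v$ rescaled to keep $Q$ monic. An algebraic family of tuples defines a morphism to $\cC(\cE)$.
\end{Lemma}

\begin{proof}
Let $z$ act by $B$ on every $W_X$. Write $A,b$ for the maps at $U$, and put $a=a_U(1)$ and $a'=a_{U'}(1)$. At $U'$, condition (S1) is empty and (S2) says that $a'$ is a cyclic vector. Thus $W'=\CC[z]/(Q)$ for a unique monic $Q$ of degree $\kappa'$. Define $P$ by
\[
P/Q=b(z-B)^{-1}a'.
\]
Since $a'$ is cyclic, $b\mapsto P$ is a linear bijection onto the polynomials of degree less than $\kappa'$.

Make $\widetilde W=\CC[z]\oplus W'$ a $\CC[z]$-module by $z\cdot(g,w)=(zg-b(w),Bw)$. Then $Q\cdot(0,a')=(-P,0)$. Hence $e\mapsto(1,0)$, $e'\mapsto(0,a')$ identifies $\widetilde W$ with $L_0/\CC[z]v$. The first equation of \eqref{eq:moment} at $U$ says exactly that
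\[
\psi\colon\widetilde W\to W_N,\qquad \psi(g,w)=g(B)a+Aw,
\]
is a module map, and (S2) at $U$ says that $\psi$ is onto. An element $(g,w)$ with $g\ne0$ is not torsion, because multiplication by $z$ raises the degree of its first entry. The torsion submodules of $\widetilde W$ are therefore the $B$-invariant subspaces of $\ker b$. So (S1) at $U$ says that $\ker\psi$ is torsion-free. Writing $\ker\psi=L_N/\CC[z]v$ gives (2) and (3).

A subspace $K$ as in (S3) contains $W'$ and $W_N$, since the last segment has multiplicity $0$. The smallest such $K$ has $K_{X_i}=\im(C_{V_{i+1}}\cdots C_{V_N})$; this is invariant by \eqref{eq:moment}. So (S3) says that all the maps $C$ are onto. They commute with $B$, hence $W_i=L_0/L_i$ for a decreasing chain of submodules. The remaining equations force $D_{V_i}$ to be induced by $-z$, and this is possible exactly when $zL_{i-1}\subset L_i$.

Each step is reversible, and the inverse construction is algebraic in families. The torus multiplies $a,a',B,b$ by $u^{-1},u'^{-1},\hbar,u\hbar$, which gives the stated action.
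\end{proof}

\begin{Corollary}\label{cor:one}
Consider a separated diagram on a line with one D5 brane, of parameter $u$. Its bow variety is a point if the sequence $0,d_{X_1},\dots,d_{X_N}$ has all increments in $\{0,1\}$, and is empty otherwise. At this point $W_i$ has character $u\hbar^{i-N}[d_{X_i}]$, where $[s]=(1-\hbar^{-s})/(1-\hbar^{-1})$.
\end{Corollary}

\begin{proof}
Take $\kappa'=0$. Then $v=e'$, and (1) forces $W_i=\CC[z]e/(z^{d_{X_i}}e)$. Each map $C$ multiplies weights by $\hbar^{-1}$.
\end{proof}

Now fix $r\in\ZZ$, and put $\chi=u\hbar^r/u'$ and $r'=r+\kappa-\kappa'$. Set
\[
\epsilon_+=\begin{cases}1,&r>0,\\0,&r\le0,\end{cases}\qquad\qquad
\epsilon_-=\begin{cases}1,&r'<0,\\0,&r'\ge0.\end{cases}
\]
A \emph{profile} $\lambda$ is a pair of integer sequences $\lambda_i\le\lambda'_i$, $0\le i\le N$, with increments in $\{0,1\}$, such that
\[
\{\lambda_0,\lambda_0'\}=\{r,0\},\qquad \lambda_i+\lambda_i'=r+d_{X_i}\quad(i\ge1),\qquad \{\lambda_N,\lambda_N'\}=\{r+\kappa,\kappa'\}.
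\]

\begin{Proposition}\label{prop:two}
The variety $\cC(\cE)^\chi$ is a disjoint union of open and closed subsets $Z_\lambda$ indexed by profiles.
\begin{enumerate}
\item Suppose that $\lambda_i=\lambda_i'$ for some $i$. Let $k$ be the number of maximal intervals of $\{i:\lambda_i<\lambda'_i\}$ that contain neither $0$ nor $N$. Then, equivariantly,
\begin{equation}\label{eq:product}
Z_\lambda\cong(\PP^1)^k\times\CC_\chi^{\epsilon_+}\times\CC_{\chi^{-1}}^{\epsilon_-},\qquad\text{where }\PP^1=\CC_\chi\cup\{\infty\}.
\end{equation}
\item Otherwise $Z_\lambda$ is a point if $rr'>0$, is $\CC_\chi\setminus\{0\}$ if $r>0>r'$, and is empty if $r<0<r'$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Grade $L_0$ by $\deg z=1$, $\deg e=r$ and $\deg e'=0$. A tuple is fixed by $\ker\chi$ exactly when all $L_i$ are graded and $v$ is homogeneous. Put $f=z^{-r}e$. We label the line $\CC(e'+\ell f)$ by $\ell\in\CC$ and the line $\CC f$ by $\infty$. The torus multiplies $\ell$ by $\chi$.

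A graded submodule of finite codimension has the form $\bigoplus_kz^kF_k$, where $F_\bullet$ is an increasing filtration of $\CC f\oplus\CC e'$. So $L_i$ is determined by the two jumps $\lambda_i\le\lambda'_i$ of its filtration and, when $\lambda_i<\lambda_i'$, by the line $\ell_i=F_{\lambda_i}$. Its codimension is $\lambda_i+\lambda_i'-r$.

Let $F_\bullet$ and $\widetilde F_\bullet$ belong to $L_{i-1}$ and $L_i$. Condition (1) of Lemma~\ref{lem:lattice} reads $F_{k-1}\subset\widetilde F_k\subset F_k$ for all $k$. Comparing dimensions shows that each jump increases by $0$ or $1$. Taking $k=\lambda_i$ then shows that $\ell_{i-1}=\ell_i$ whenever both lines are defined. These two conditions also suffice, since they place all the subspaces in one flag. Thus a chain with given jumps is the choice of one line for each maximal interval on which $\lambda_i<\lambda'_i$, with $\ell_0$ prescribed by $L_0$.

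A homogeneous $v$ has the form $z^{\kappa'}(e'+\beta f)$. The condition $\deg P<\kappa'$ says that $\beta=0$ unless $r>0$. Condition (3) says that $v\notin zL_N$. So we need $e'+\beta f\in F_{\kappa'}\setminus F_{\kappa'-1}$ for the filtration of $L_N$. Hence $\kappa'$ is a jump of $L_N$, and the other jump is $r+\kappa=\kappa'+r'$. The jumps therefore form a profile, and the remaining conditions are
\[
\begin{cases}\ell_0=0,\ \beta\in\CC,&r>0,\\ \beta=0,&r=0,\\ \ell_0=\infty,\ \beta=0,&r<0,\end{cases}
\qquad\qquad
\begin{cases}\ell_N=\beta,&r'>0,\\ \text{no condition},&r'=0,\\ \ell_N\ne\beta,&r'<0.\end{cases}
\]

In case (1), no interval contains both $0$ and $N$. The lines of the $k$ inner intervals are arbitrary. The other free coordinates are $\beta\in\CC_\chi$ if $r>0$, and $\beta'=(\ell_N-\beta)^{-1}\in\CC_{\chi^{-1}}$ if $r'<0$. In case (2), we have $rr'\ne0$ and $\ell_N=\ell_0$, and the conditions give the stated sets.

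The profile is determined by the characters of $\ker\chi$ on the tautological bundles, so it is locally constant. Hence $Z_\lambda$ is open and closed in $\cC(\cE)^\chi$, and is smooth. We have constructed a bijective morphism from an irreducible variety onto each nonempty $Z_\lambda$. It is an isomorphism by Zariski's main theorem.
\end{proof}

\section{Unrolling a brane diagram}\label{sec:unroll}

We return to $Y=\cC(\cD)$. Let $S\subset\TT$ be a subtorus with character group $\Lambda$. Since the quotient map is a principal bundle, $Y^S$ is the variety of stable homogeneous data on $\Lambda$-graded spaces $W_X$, modulo graded isomorphisms. Homogeneous means the following. The maps $A,D$ preserve weights and $B,C$ multiply them by $\hbar^{-1}$, except for an additional factor $q^{-1}$ for $D_{V_1}$ and $q$ for $C_{V_1}$. The map $a_{U_j}$ lands in weight $u_j$, and $b_{U_j}$ vanishes outside weight $u_j\hbar$.

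Collect the weight spaces into summands $W_X^\omega$, indexed by $\omega\in\Lambda/\hbar^\ZZ$. The pairs $(X,\omega)$ are the segments of a covering space $\widehat\cD$ of $\cD$, in which crossing $V_1$ to the right multiplies $\omega$ by $q^{-1}$. For $1\le j\le m$, only the lift of $U_j$ with $\omega=u_j$ carries maps $a$ and $b$. We call that lift \emph{active}.

\begin{Lemma}\label{lem:stab}
Homogeneous data are stable if and only if $A$ is invertible at every inactive lift and, after these lifts are erased by means of $A$, the data on each component of $\widehat\cD$ are stable. In particular, $W$ vanishes on components without an active lift.
\end{Lemma}

\begin{proof}
The largest $B$-invariant subspace of $\ker A\cap\ker b$ is compatible with the decomposition by $\omega$. So is the smallest $B$-invariant subspace containing $\im A+\im a$. Hence (S1) and (S2) can be tested at each lift separately. At an inactive lift $BA=AB$, and they say that $A$ is invertible.

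Assume (S2), let $K$ satisfy the hypotheses of (S3), and put $K'=\bigoplus_\omega(K\cap W^\omega)$. Then $K'$ is invariant and contains every $\im a_U$. The map induced by $A_U$ modulo $K'$ is injective, because $W^\omega/(K\cap W^\omega)$ embeds in $W/K$. It is onto by (S2), because $K'_{U^-}+\im A_U$ is $B$-invariant by \eqref{eq:moment}. Thus (S3) need only be tested on subspaces compatible with the decomposition, and this is (S3) on the components of $\widehat\cD$. For the last statement, take $K=0$ on such a component.
\end{proof}

Suppose now that $S=\TT$, or that $S=\ker\chi$ with $\chi$ primitive and not imaginary. Then $\hbar$ and $q$ are independent in $\Lambda$, so each component of $\widehat\cD$ is a copy of the universal cover. Identify the component containing the active lift of $U_j$ with the universal cover so that this lift is $U_j$. Between $V_{sn+1}$ and $V_{(s+1)n+1}$, its weights lie in $u_jq^{-s}\hbar^\ZZ$. So another brane $U_{j'}$ on it is active exactly when $u_j\hbar^r/u_{j'}$ is trivial on $S$ for some $r$. It follows that every component has at most one active lift, unless $S=\ker\chi_{jj'r}$. In that case exactly one component has two, namely $U_j$ and $U_{j'}$.

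Next we bring a component to the form of Section~\ref{sec:lattice}. Multiply the weights between $V_{sn+1}$ and $V_{(s+1)n+1}$ by $q^s$. This removes the factors of $q$ from all the maps. We obtain an $S$-fixed point of a bow variety on a line, in which an active brane $U_{k+sm}$, $1\le k\le m$, has parameter $u_kq^s$. The multiplicity drops by $c_k$ at that brane, because it does not drop at the inactive lifts. Let $\hat d_X$ be the multiplicities on this component. For $X$ between $V_i$ and $V_{i+1}$, the number
\begin{equation}\label{eq:delta}
\delta_i=\hat d_X+\sum_{U_k\text{ active}}\gamma_{Xk}
\end{equation}
then depends only on $i$. It is unchanged by Hanany--Witten transitions, if $\gamma_{Xk}$ refers to the current position of $U_k$.

Move the active branes to the right of $V_N$, with $N\gg0$, and discard the zero segments at both ends. The result is a separated diagram with multiplicity $\delta_i$ to the right of $V_i$. In it, each active $U_k$, $k\in\ZZ$, has
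\begin{equation}\label{eq:moved}
\text{charge }\ c_k+N-n\qquad\text{and parameter }\ u_k\hbar^{N-n}.
\end{equation}
All these steps are reversible and $\TT$-equivariant. Hence $Y^S$ is a disjoint union of products of the $S$-fixed loci of these separated bow varieties. The union runs over all ways to distribute the multiplicities $d_X$ among the lifts of $X$.

\begin{Proposition}\label{prop:fixed}
\begin{enumerate}
\item The fixed points of $Y$ correspond bijectively to the tables of $\cD$. If $X$ lies between $V_i$ and $V_{i+1}$, with $1\le i\le n$, then
\begin{equation}\label{eq:taut}
\xi_X|_p=\sum_{k\in\ZZ}u_k\hbar^{i-n}\bigl([s_{ik}]-[\gamma_{Xk}]\bigr).
\end{equation}
\item If a primitive character $\chi$ is not imaginary, and neither $\chi$ nor $\chi^{-1}$ is real, then $Y^\chi=Y^\TT$.
\end{enumerate}
\end{Proposition}

Part (1) is known \cite{N2,RS,GR}. We derive it to fix the labelling.

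\begin{proof}
In both cases each nonzero component has one active brane $U_k$. By Corollary~\ref{cor:one} it contributes a point if $\delta_i=s_{ik}$ for a column of charge $c_k$, and nothing otherwise. Summing \eqref{eq:delta} over the lifts of $X$ and using periodicity gives \eqref{eq:dim}. This proves the bijection and (2).

By Corollary~\ref{cor:one} and \eqref{eq:moved}, the character of $W_i$ on the separated component is $u_k\hbar^{i-n}[s_{ik}]$. Undo the transitions using \eqref{eq:HW} and the identity $\hbar[s+1]=\hbar+[s]$. This subtracts $u_k\hbar^{i-n}[\gamma_{Xk}]$. Restoring the powers of $q$ and summing over the lifts gives \eqref{eq:taut}.
\end{proof}

\section{Fixed loci of subtori of codimension one}\label{sec:loci}

\subsection{Real characters and walks}

Fix $\chi=\chi_{jj'r}$. Put $r'=r+c_j-c_{j'}$, and define $\epsilon_\pm$ from $r$ and $r'$ as in Section~\ref{sec:lattice}.

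\begin{Definition}
The \emph{walk} of a table is the sequence $y_i=r+s_{ij}-s_{ij'}$, $i\in\ZZ$. An \emph{excursion} is a maximal interval on which $y_i\ne0$, provided that this interval is finite. It is positive or negative according to the sign of $y_i$. To \emph{flip} the excursion $i_1<i<i_2$ is to exchange columns $j$ and $j'$ in the rows $i_1<i\le i_2$, and to do the same in all periodic translates.
\end{Definition}

A flip changes the sign of the walk on the excursion. In finite type, flips are the indecomposable block swap moves of \cite[Section~5]{FS}.

\begin{Definition}
A table $M$ is \emph{$\chi$-twisted} if
\[
c_j(M)=c_{j'}-r,\qquad c_{j'}(M)=c_j+r,\qquad c_k(M)=c_k\quad\text{for }k\not\equiv j,j'\pmod m,
\]
and \eqref{eq:dim} holds. Here $\gamma_{Xk}$ is still defined by the charges of $\cD$. The terms $k=j+sm$ and $k=j'+sm$ of \eqref{eq:dim} are added in pairs, which makes the sum finite.
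\end{Definition}

\begin{Theorem}\label{thm:real}
The connected components of $Y^\chi$ are as follows.
\begin{enumerate}
\item A fixed point whose walk never vanishes is a component.
\item If the walk of a fixed point $p$ vanishes somewhere and has $k$ excursions, then the component of $p$ is equivariantly isomorphic to
\[
(\PP^1)^k\times\CC_\chi^{\epsilon_+}\times\CC_{\chi^{-1}}^{\epsilon_-}.
\]
The factors $\PP^1$ correspond to the excursions. The point $p$ has coordinate $0$ for a positive excursion and $\infty$ for a negative one. The fixed points of the component are obtained from $p$ by flipping excursions.
\item Every other component is a single closed orbit $\CC^\times$. These components correspond bijectively to the $\chi$-twisted tables whose walk is everywhere positive. They exist only if $0<r<c_{j'}-c_j$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Use the decomposition of Section~\ref{sec:unroll}. The components of $\widehat\cD$ with one active brane give the columns $k\not\equiv j,j'$. To the remaining one we apply Proposition~\ref{prop:two}. By \eqref{eq:moved}, the data $\chi,r,r'$ of that proposition agree with the present ones. The multiplicities are constrained only by \eqref{eq:dim}, with $\delta_i$ in place of $s_{ij}+s_{ij'}$.

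By \eqref{eq:taut} and \eqref{eq:HW}, the fixed point with table $M$ has $\beta=0$ and
\begin{equation}\label{eq:mono}
L_i=\CC[z]z^{s_{ij}}e\oplus\CC[z]z^{s_{ij'}}e'.
\end{equation}
Its jumps are $r+s_{ij}$ and $s_{ij'}$, so $\lambda_i'-\lambda_i=|y_i|$. Moreover, $\ell_i=0$ if $y_i>0$, and $\ell_i=\infty$ if $y_i<0$. The walk is constant outside the separated diagram, so its excursions are the inner intervals of Proposition~\ref{prop:two}. This proves (1) and (2).

By Proposition~\ref{prop:two}, the components without a fixed point are those with $r>0>r'$ and $\lambda_i<\lambda'_i$ for all $i$. Each is one orbit. For such a profile, $\lambda'_N=\kappa'$ and $\lambda_N=\kappa+r$. Hence the substitution $s_{ij}=\lambda'_i-r$, $s_{ij'}=\lambda_i$ matches these profiles, together with the other columns, with the twisted tables that have a positive walk. The walk of a twisted table runs from $r$ to $-r'$, so its positivity already implies $r>0>r'$.
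\end{proof}

The orbit of a twisted table is explicit. Its lattices are \eqref{eq:mono}, and $v=\beta z^{\kappa'-r}e+z^{\kappa'}e'$ with $\beta\in\CC^\times$.

\subsection{Imaginary characters and Hilbert--Burch matrices}

To a fixed point $p$ we attach monomial ideals $E_1,\dots,E_m\subset\CC[x_1,x_2]$ of finite colength. The monomial $x_1^kx_2^l$ lies outside $E_j$ exactly when the $(l+1)$-st entry $1$ of column $j$ has more than $k$ zeros below it. The torus acts on $x_1^kx_2^l$ with weight $t_1^{-k}t_2^{-l}$.

Write a monomial ideal of finite colength as
\[
E=(x_1^g,\ x_1^{g-1}x_2^{\mu_1},\ \dots,\ x_2^{\mu_g}),\qquad 0=\mu_0<\mu_1\le\dots\le\mu_g.
\]
Let $H_E$ be the $(g+1)\times g$ matrix with $x_2^{\mu_l-\mu_{l-1}}$ in position $(l,l)$, with $-x_1$ in position $(l+1,l)$, and with zeros elsewhere. Let $\cH_E$ be the space of $(g+1)\times g$ matrices $G$ over $\CC[x_2]$ such that $G_{kl}=0$ for $k<l$ and $\deg G_{kl}<\mu_l-\mu_{l-1}$ for $k\ge l$. Conca and Valla \cite[Theorem~3.3]{CV} prove that sending $G$ to the ideal of maximal minors of $H_E+G$ is a bijection from $\cH_E$ onto the ideals with initial ideal $E$. The term order is lexicographic with $x_1>x_2$.

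Acting by $(t_1,t_2)$ and then rescaling rows and columns to restore $H_E$ shows that this bijection is equivariant when the coefficient of $x_2^\nu$ in $G_{kl}$ has weight
\begin{equation}\label{eq:HB}
t_1^{\,k-l}\,t_2^{\,\mu_l-\mu_{k-1}-\nu}.
\end{equation}
Let $\cH_{p,\chi}\subset\bigoplus_j\cH_{E_j}$ be the sum of the weight spaces whose weights are positive powers of $\chi$. Call an imaginary character $t_1^{\alpha_1}t_2^{\alpha_2}$ \emph{positive} if its first nonzero exponent is positive. Exactly one of $\chi$ and $\chi^{-1}$ is positive.

\begin{Theorem}\label{thm:imag}
Let $\chi=t_1^{\alpha_1}t_2^{\alpha_2}$ be a positive imaginary character. Taking maximal minors gives an equivariant bijection $\bigsqcup_{p\in Y^\TT}\cH_{p,\chi}\to Y^\chi$. Grade $\CC[x_1,x_2]$ by $\ZZ^2/\ZZ(\alpha_1,\alpha_2)$. The component of $Y^\chi$ through $p$ is the product over $j$ of the Hilbert schemes of homogeneous ideals with the Hilbert function of $E_j$. It is projective if $\alpha_1\alpha_2<0$, is the vector space $\cH_{p,\chi}$ if $\alpha_1\alpha_2=0$, and is a point if $\alpha_1\alpha_2>0$.
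\end{Theorem}

\begin{proof}
The group $\ker\chi$ contains $S=\{\hbar=q=1\}$. For this $S$, the cover $\widehat\cD$ is a union of circles, and the active lifts lie on different circles. By Lemma~\ref{lem:stab}, $Y^S$ is a disjoint union of products of $m$ bow varieties with one D5 brane each.

Move the D5 brane of the $j$-th factor until the multiplicities on its two sides agree. On the universal cover it then lies between $V_{n-c_j}$ and $V_{n-c_j+1}$. The factor becomes a cyclic quiver variety with one-dimensional framing. By \cite[Chapter~2]{N1}, it has $b=0$, the maps $x_1=C$ and $x_2=D$ commute, and $W=\CC[x_1,x_2]/I$. So the factor consists of the ideals $I$ invariant under $\Gamma=\{(\zeta,\zeta^{-1}):\zeta^n=1\}$ whose quotient is a prescribed representation of $\Gamma$. Thus $Y^S$ is open and closed in the space of $m$-tuples of $\Gamma$-invariant ideals of finite colength.

At a fixed point, \eqref{eq:delta} shows that the $j$-th ideal omits $s_{ij}-\max(0,c_j+i-n)$ monomials $x_1^kx_2^l$ with $l-k=c_j+i-n$. These counts characterize $E_j$, because the $(l+1)$-st entry $1$ lies in row $n-c_j+l+1-h$ when it has $h$ zeros below it.

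The preimage of $\ker\chi$ in the $(t_1,t_2)$-torus contains $\Gamma$, and it fixes exactly the homogeneous ideals. Hilbert schemes of homogeneous ideals in two variables with a given Hilbert function are smooth and irreducible, for any grading by an abelian group (\cite[Theorem~1.1]{MS}, extending \cite{E}). This identifies the components. Passing to the initial ideal preserves the Hilbert function. Every weight \eqref{eq:HB} has positive first nonzero exponent. The theorem of Conca and Valla therefore gives the stated bijection. It is a morphism on each $\cH_{p,\chi}$, since the minors form a Gr\"obner basis with constant leading terms.

If $\alpha_1\alpha_2<0$, homogeneous ideals are supported at the origin, so the components are projective. If $\alpha_1\alpha_2=0$, the Hilbert function records all row lengths or all column lengths of a monomial ideal. Each component then has one fixed point $p$, and is isomorphic to $\cH_{p,\chi}$ by Zariski's main theorem. Finally, no weight \eqref{eq:HB} has two positive exponents.
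\end{proof}

\section{Classification of invariant curves}\label{sec:class}

On a component as in Theorem~\ref{thm:real}(2) we use the coordinates $(\ell_1,\dots,\ell_k,\beta,\beta')$, with $\beta=0$ if $\epsilon_+=0$ and $\beta'=0$ if $\epsilon_-=0$. We can now state the main result.

\begin{Theorem}\label{thm:main}
Let $\cD$ be any separated brane diagram of finite or affine type~A. Every $\TT$-invariant curve in $\cC(\cD)$ occurs exactly once in the following list.
\begin{enumerate}
\item For each real $\chi$ and each component as in Theorem~\textup{\ref{thm:real}(2)}, the closures of the one-dimensional orbits
\[
\{(\tau\ell_1,\dots,\tau\ell_k,\tau\beta,\tau^{-1}\beta'):\tau\in\CC^\times\}.
\]
Such a curve is a $\PP^1$ with two fixed points if $\beta=\beta'=0$. It is an affine line with one fixed point if exactly one of $\beta,\beta'$ is nonzero. It is a closed orbit if $\beta\beta'\ne0$.
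\item For each real $\chi$, one closed orbit for each $\chi$-twisted table with everywhere positive walk.
\item For each positive imaginary $\chi=t_1^{\alpha_1}t_2^{\alpha_2}$ and each fixed point $p$, one curve through $p$ for each point of the weighted projective space $(\cH_{p,\chi}\setminus\{0\})/\TT$. It is compact exactly when $\alpha_1\alpha_2<0$. Its other fixed point is then given by the initial ideals for the lexicographic order with $x_2>x_1$.
\end{enumerate}
In finite type only \textup{(1)} and \textup{(2)} occur, and one may take $1\le j<j'\le m$.
\end{Theorem}

\begin{proof}
The identity component of the stabilizer of a one-dimensional orbit is $\ker\chi$, for a primitive character $\chi$ that is unique up to inversion. Conversely, every point of $Y^\chi\setminus Y^\TT$ has a one-dimensional orbit, and the closure of this orbit lies in its component of $Y^\chi$. By Proposition~\ref{prop:fixed}(2), we may take $\chi$ to be real or positive imaginary. The list now follows from Theorems~\ref{thm:real} and~\ref{thm:imag}. In (3), if $\alpha_1\alpha_2<0$, the limit as $\chi\to\infty$ keeps the term of highest degree in $x_2$ in each homogeneous polynomial.

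In finite type $q$ acts trivially, so $\chi$ does not involve $q$. This leaves the stated real characters and $\hbar=t_1t_2$, which contributes no curves.
\end{proof}

For real $\chi$, the curves with tangent weight $\chi$ at $p$ sweep out a dense part of the product of $\CC_\chi^{\epsilon_+}$ with the lines of the positive excursions. For $\chi^{-1}$, one takes $\CC_{\chi^{-1}}^{\epsilon_-}$ and the negative excursions. In finite type these are the pencils of \cite[Theorem~6.5]{FS}. The next corollary says exactly when such pencils contain all the curves.

\begin{Corollary}\label{cor:closed}
Suppose that $Y$ has a fixed point.
\begin{enumerate}
\item Every invariant curve contains a fixed point if and only if
\[
-1\le c_j-c_{j'}\le n+1\qquad\text{for all }1\le j<j'\le m.
\]
If this fails, there are infinitely many closed one-dimensional orbits.
\item Two distinct fixed points are joined by an invariant curve in $Y^\chi$, with $\chi$ real, if and only if their tables differ by flipping a set of excursions of the same sign. If there are $k$ of them, these curves are parametrized by $(\CC^\times)^{k-1}$.
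\end{enumerate}
\end{Corollary}

\begin{proof}
A closed one-dimensional orbit requires a real character with $0<r<c_{j'}-c_j$. Given such a character, the walk of any fixed point runs from $r>0$ to $r'<0$, so it vanishes somewhere. Its component has $\epsilon_+=\epsilon_-=1$ and contains infinitely many closed orbits. No such character exists exactly when $c_{j'}\le c_j+1$ for all $j<j'$ in $\ZZ$. Since $c_{j+m}=c_j-n$, this is the condition in (1).

For (2), the two ends of a compact curve in Theorem~\ref{thm:main}(1) differ in the coordinates $\ell_i$ that lie in $\CC^\times$. These all tend to $0$ at one end and to $\infty$ at the other.
\end{proof}

In finite type the upper bound in (1) is automatic. The lower bound is the almost dominance condition that appears for generalized slices in \cite{KP}.

\section{Equivariant cohomology and stable envelopes}\label{sec:coh}

Let $R=H_\TT^*(\mathrm{pt};\CC)$, and view characters as linear forms in $R$. We write $\iota^*$ for restriction to the fixed points, so its values are tuples $f=(f_p)$ of polynomials.

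Let $\mathcal Z$ be the set of components of the loci $Y^\chi$ that contain a fixed point. Each $Z\in\mathcal Z$ is a union of fixed points and invariant curves. By Section~\ref{sec:loci}, $Z=Z_0\times N_Z$, where $Z_0$ is smooth and projective and $N_Z$ is a representation of $\TT$. Put $R_Z=\iota^*H^*_\TT(Z_0)$.

Fix a cocharacter $\sigma$ of $\ker\hbar$ with fixed locus $Y^\TT$. A generic cocharacter will do, since $Y^\hbar=Y^\TT$ by Theorem~\ref{thm:imag}. The superscripts $+$ and $-$ now denote the attracting and repelling parts of a representation, and $e(\cdot)$ is the Euler class. We use two properties of the stable envelope $\Stab(p)\in H_\TT^*(Y)$ \cite[Theorem~3.3.4]{MO}; see also \cite{SW}. It is supported on the smallest closed union of attracting cells that contains $p$, and $\Stab(p)|_p=\pm e((T_pY)^-)$. Let $\mathcal S$ be the $R$-span of these classes.

\begin{Theorem}\label{thm:coh}
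Let $Y$ be a bow variety of finite or affine type~A.
\begin{enumerate}
\item A tuple $f$ lies in $\iota^*H^*_\TT(Y)$ if and only if $f|_{Z^\TT}\in R_Z$ for all $Z\in\mathcal Z$.
\item The span $\mathcal S$ is an ideal of $H_\TT^*(Y)$, and $\iota^*$ is injective on it. A tuple $f$ lies in $\iota^*\mathcal S$ if and only if $f|_{Z^\TT}\in e(N_Z^-)R_Z$ for all $Z\in\mathcal Z$.
\end{enumerate}
For the component of $p$ in Theorem~\textup{\ref{thm:real}(2)}, the condition is that, for every set $I$ of excursions,
\begin{equation}\label{eq:cong}
\sum_{J\subset I}(-1)^{|J|}f_{p^J}\equiv0\pmod{\chi^{|I|+\epsilon}}.
\end{equation}
Here $p^J$ is obtained by flipping the excursions in $J$. In \textup{(1)}, $\epsilon=0$. In \textup{(2)}, $\epsilon=\epsilon_-$ if $\langle\chi,\sigma\rangle>0$, and $\epsilon=\epsilon_+$ otherwise. In finite type there are no other conditions.
\end{Theorem}

Thus the algebra generated by the stable envelopes is $\mathcal S$, or $R\cdot1+\mathcal S$ if a unit is required. Versions with localized coefficients, as in \cite{BR}, follow by localizing. The proof uses the following form of the argument of Chang and Skjelbred \cite{CS}.

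\begin{Lemma}\label{lem:CS}
Let $F\supset Y^\TT$ be a closed invariant subvariety such that $H=H_\TT^*(Y,Y\setminus F)$ is free over $R$. Then $\iota^*$ is injective on $H$. Moreover, $f\in\iota^*H$ if and only if $f|_{Z^\TT}\in\iota^*H_\TT^*(Z,Z\setminus F)$ for all $Z\in\mathcal Z$.
\end{Lemma}

\begin{proof}
Necessity follows by restricting to $Z$. By the localization theorem, $\iota^*$ is an isomorphism over the fraction field of $R$. So it is injective on $H$, and any $f$ has a unique expansion in a basis of $H$ with rational functions as coefficients.

Let $\varphi\in R$ be irreducible, and localize at the prime ideal $(\varphi)$. If $\varphi$ is proportional to a primitive character $\chi$, restriction to $Y^\chi$ becomes an isomorphism. Otherwise, restriction to $Y^\TT$ does. In either case the hypothesis gives $f\in\iota^*H_{(\varphi)}$. Hence the coefficients have no poles and lie in $R$.
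\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coh}]
(2) Let $F$ be the set of points $x$ for which $\lim_{\tau\to0}\sigma(\tau)x$ exists. It is closed, because $Y$ is projective over an affine variety. It is the union of the attracting cells. By \cite[Section~3.2]{MO}, these can be ordered so that the union $F_k$ of the first $k$ cells is closed for every $k$.

The module $H_\TT^*(Y\setminus F_{k-1},Y\setminus F_k)$ is free on the Thom class of the $k$-th cell, and is concentrated in even degrees. The stable envelope of the $k$-th fixed point lifts to $H_\TT^*(Y,Y\setminus F_k)$. By its normalization, the lift maps to this Thom class up to sign. The long exact sequences now show that $H_\TT^*(Y,Y\setminus F)$ is free on these lifts. Its image in $H_\TT^*(Y)$ is an ideal and equals $\mathcal S$.

For $Z\in\mathcal Z$ we have $Z\cap F=Z_0\times N_Z^+$. The Thom isomorphism gives $\iota^*H_\TT^*(Z,Z\setminus F)=e(N_Z^-)R_Z$. Lemma~\ref{lem:CS} finishes the proof of (2).

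(1) The conditions are necessary, since $H_\TT^*(Z)=H_\TT^*(Z_0)$. For sufficiency we may assume that $Y^\TT\ne\varnothing$. The module $H_\TT^*(Y)$ need not be free, so we compare $Y$ with a quiver variety.

Sort $\ZZ$ by decreasing $c_j$, breaking ties by $j$. This gives a bijection $\pi\colon\ZZ\to\ZZ$ with $\pi(j+m)=\pi(j)+m$ for which $c'_j=c_{\pi(j)}$ is weakly decreasing. Put $u'_j=u_{\pi(j)}$ and $M'_{ij}=M_{i,\pi(j)}$. The right side of \eqref{eq:taut} for $(M',c',u')$ differs from that for $(M,c,u)$ only in finitely many terms $[\gamma_{Xk}]$. The difference is therefore independent of $M$. Taking ranks, we see that $M\mapsto M'$ is a bijection from the tables of $\cD$ to the tables of a separated diagram $\cD'$ with charges $c'$. Let $Y'=\cC(\cD')$.

This bijection identifies the conditions in (1) for $Y$ and $Y'$. Indeed, a real character and its walk are either unchanged or replaced by $\chi^{-1}$ and $-y$. The excursions, and hence the factors $(\PP^1)^k$, are the same. For an imaginary character, only the order of the $m$ factors in Theorem~\ref{thm:imag} changes.

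Since $c'$ is weakly decreasing, Hanany--Witten transitions can move every $U_j$ to the position between $V_{n-c_j'}$ and $V_{n-c'_j+1}$. There $d_{U_j^-}=d_{U_j^+}$, so $Y'$ is a Nakajima quiver variety (compare \cite[Section~4]{GR}). Its cohomology is generated by the Chern classes of its tautological bundles \cite{MN}. These classes are equivariant. So $H_\TT^*(Y')$ is free, and by \eqref{eq:HW} it is generated over $R$ by the components of the Chern characters of the bundles $\xi'_X$ of $\cD'$.

By Lemma~\ref{lem:CS} with $F=Y'$, a tuple satisfying the conditions is a polynomial over $R$ in the tuples $\iota^*\mathrm{ch}_k(\xi_X')$. We saw that these differ from $\iota^*\mathrm{ch}_k(\xi_X)$ by constant tuples. Hence the tuple lies in $\iota^*H_\TT^*(Y)$.

It remains to prove \eqref{eq:cong}. By the K\"unneth formula, $H_\TT^*((\PP^1)^k)$ has a basis $\theta_I$ such that $\theta_I|_{p^J}$ is $\chi^{|I|}$ if $I\subset J$ and $0$ otherwise. By M\"obius inversion, the sum in \eqref{eq:cong} is $\pm\chi^{|I|}$ times the coefficient of $\theta_I$ in $f$. In case (2) we also have $e(N_Z^-)=\pm\chi^\epsilon$, and the congruences follow.
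\end{proof}

\section{Examples of invariant curves}\label{sec:ex}

\subsection{Pencils at a fixed point}

Consider $\cD=/1/2/3/4/5\backslash2\backslash$ and the fixed point called $13$ in \cite[Section~7.1]{FS}. Its BCT has rows $01,10,01,10,10$. For $r=0$ the walk is $0,-1,0,-1,0,1$. It has two negative excursions, so the component is $\PP^1\times\PP^1$, with both tangent weights equal to $u_2/u_1$. For $r=1$ the walk is $1,0,1,0,1,2$. The component is $\PP^1\times\CC$, with both tangent weights equal to $u_1\hbar/u_2$. No other $r$ gives a walk with a zero. These are the two pencils found in \cite{FS}.

\subsection{Curves without fixed points}

Let $\cD=/1/2\backslash2\backslash$, so that $(c_1,c_2)=(0,2)$. There is one fixed point, with rows $01,01$ and walk $r,r-1,r-2$. The values $r=0$ and $r=2$ each give an affine line. The value $r=1$ gives a plane $\CC_\chi\times\CC_{\chi^{-1}}$, where $\chi=u_1\hbar/u_2$. The two lines and the two axes of the plane are the four curves given by \cite{FS}.

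The plane also contains the closed orbits $\beta\beta'=\mathrm{const}\ne0$. In addition, the twisted table with rows $10,01$ has the positive walk $1,2,1$. It gives one more closed orbit, namely
\[
L_1=\CC[z]ze\oplus\CC[z]e',\qquad L_2=zL_0,\qquad v=\beta ze+z^2e',\qquad\beta\ne0.
\]

\subsection{A singular curve in affine type}

Take $n=m=1$ with both multiplicities equal to $9$. Then $Y$ is the Hilbert scheme of nine points in the plane. The ideals
\[
(x_1^3+\tau^2x_1x_2^2+\tau^3x_2^3)+(x_1,x_2)^4,\qquad\tau\in\CC^\times,
\]
form one orbit in $Y^\chi$ for $\chi=t_1/t_2$. Its component is the space $\PP^3$ of binary cubics, and the orbit closure has a cusp at $\tau=0$. So the smoothness statement \cite[Proposition~4.1]{FS} does not extend to affine type.

\end{document}
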